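\documentclass[aps,prd,letterpaper,10pt,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kB}{k_\text{B}}

\begin{document}

\title{Operator Ordering to All Orders in Velocity: \\ Energy Levels and Specific Heat in Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how operator ordering affects the spectrum of a relativistic particle in a static spacetime, without expanding in the velocity or in the gravitational potential. For the complex ordering $\gamma$ of Sajnok and Dębski we prove a sharp, nonperturbative bound on the displacement of every level. In a reflecting cavity, the ordering of the time-dilation factor enters at order $\hbar^2$ through a single number $\kappa$, equal to $|\gamma|^2$ in that family. In any static vacuum with a nonzero gravitational field, and with the Laplace--Beltrami kinetic term, the levels agree with those of the Klein--Gordon field up to $O(\hbar^3)$ if and only if $\kappa=1/2$, as for $\gamma=(1\pm\ii)/2$. For radial motion above a mirror we obtain the level shifts in closed form, uniformly from the ground state to relativistic energies, and from them the leading ordering dependence of the specific heat. In the Rindler frame it is a rescaling of temperature of relative size $\frac56(\im\gamma)^2(\hbar g/mc^3)^2$, far below the earlier estimate. In the Schwarzschild metric it separates the temporal and spatial ordering parameters.
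\end{abstract}

\maketitle

\section{Introduction}\label{sec:i}

A quantum theory of a massive particle in a gravitational field must decide how position and momentum are ordered, because the metric couples them already in the classical energy. No quantization map settles such choices in general \cite{groenewold}, and the resulting terms of order $\hbar^2$ have been debated since the work of DeWitt \cite{dewitt}. Proposals to observe time dilation in quantum systems \cite{zych} rest on single-particle Hamiltonians, so it matters which of these terms have physical consequences.

Two constructions are in common use. One quantizes the square-root expression for the classical energy, and the other takes the positive-frequency sector of the Klein--Gordon equation. Schwartz and Giulini compared them in a post-Newtonian (PN) expansion \cite{schwartz}. The Klein--Gordon levels above a uniformly accelerated mirror are known exactly \cite{rohim}.

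Sajnok and Dębski \cite{sajnok} proposed to measure the ordering by calorimetry. They introduced complex parameters $\gamma$ and $\alpha$ for the temporal and spatial parts of the metric, and truncated the Hamiltonian at first order in position and second order in momentum. Second-order perturbation theory with approximate matrix elements then gave a sizeable dependence of the Rindler specific heat on $\im\gamma$. They left curved backgrounds and the role of $\alpha$ open.

The most advanced comparison we know of is due to Zou, He, Xu and Cao \cite{zou}. In the Schwarzschild exterior they derived an exact double-commutator formula for the difference between the squared midpoint-ordered and Klein--Gordon Hamiltonians. They evaluated the level shift at 2PN order and concluded that the two are not unitarily equivalent. They also found that no member of a real one-parameter family of orderings equals the Klein--Gordon operator at that order.

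We keep the square root and the metric exact, and expand only in the ratio of the Compton wavelength to the scale of the geometry. Sec.~\ref{sec:ii} defines the Hamiltonians. Sec.~\ref{sec:iii} bounds the effect of ordering and compares the spectrum with that of the field. Sec.~\ref{sec:iv} treats a gas above a mirror, Sec.~\ref{sec:v} applies the formulas to the Rindler and Schwarzschild metrics, and Sec.~\ref{sec:vi} concludes. The proofs are in the Appendices.

The work makes two main contributions. First, it shows that one condition on the ordering removes the whole $\hbar^2$ discrepancy between the canonical and Klein--Gordon levels. This holds at all orders in $v/c$ and in the field strength, in every smooth static vacuum cavity, with no symmetry assumed. Second, it gives the leading ordering dependence of the specific heat with a proven remainder, for both $\gamma$ and $\alpha$ and in curved as well as flat backgrounds.

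\section{Setup}\label{sec:ii}

We consider a spinless particle in a region $\Sigma$ of a static spacetime,
\begin{align}
\dd s^2=N^2c^2\dd t^2-h_{ij}\dd x^i\dd x^j,\qquad N=\sqrt{g_{00}}.
\end{align}
Energies are measured in units of $mc^2$ and lengths in a fixed unit $\ell$, so that $\hbar$ appears only through
\begin{align}
\eta=\frac{\hbar}{mc\ell}.
\end{align}
The classical energy is $N\sqrt{1+|p|^2}$. Gradients, the Laplacian $\Delta$ and the scalar product refer to $h_{ij}$. The operators to be compared are built in three steps.
\begin{enumerate}
\item Kinetic energy. We take
\begin{align}
\Omega_V=\sqrt{1-\eta^2\Delta+\eta^2V},
\end{align}
where $\Delta$ has Dirichlet conditions on the walls of $\Sigma$. The real function $V$ records the spatial ordering, and $V=0$ is the Laplace--Beltrami choice. This is the wall of Ref.~\cite{zou}, and it produces the Airy spectrum used in Ref.~\cite{sajnok}.

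\item Time dilation. We allow any finite sum
\begin{align}\label{eq:H}
H=\sum_i\mu_i\,N^{1/2-b_i}\,\Omega_V\,N^{1/2+b_i},\qquad \sum_i\mu_i=1,
\end{align}
with real $b_i$ and complex $\mu_i$. For Hermiticity the list of pairs $(\mu_i,b_i)$ is invariant under $(\mu,b)\mapsto(\mu^*,-b)$. We define $H$ by its quadratic form on smooth compactly supported functions, and introduce two real numbers,
\begin{align}\label{eq:kappa}
\lambda=-\ii\sum_i\mu_ib_i,\qquad \kappa=\lambda^2+\sum_i\mu_ib_i^2 .
\end{align}

\item Reference theory. The minimally coupled Klein--Gordon field with the same walls has the positive one-particle Hamiltonian $K$ defined by
\begin{align}\label{eq:K}
\|K\psi\|^2=\int_\Sigma N\left(|\chi|^2+\eta^2|\nabla\chi|^2\right),\qquad \chi=N^{1/2}\psi .
\end{align}
\end{enumerate}
We write $E_j$ and $\cE_j$ for the eigenvalues of $H$ and $K$, in increasing order and with multiplicity.

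The midpoint ordering $H_\circ=N^{1/2}\Omega_VN^{1/2}$ has $\kappa=0$. The real family of Ref.~\cite{zou} has exponents $\pm b$ with weights $1/2$, so $\kappa=b^2$. The Hamiltonian of Ref.~\cite{sajnok} is
\begin{align}
H_\gamma=\gamma^*N\Omega_V+\gamma\,\Omega_VN,\qquad \re\gamma=\tfrac12,
\end{align}
for which $\lambda=\im\gamma$ and $\kappa=|\gamma|^2$.

\section{Spectrum of the Relativistic Hamiltonian}\label{sec:iii}

We begin with the spatial ordering in the radial model of Ref.~\cite{sajnok}. With $f=-g^{rr}$, the general Hermitian ordering of $fp^2$ considered there is
\begin{align}\label{eq:alpha}
\alpha\,p^2f+(1-2\re\alpha)\,pfp+\alpha^*fp^2 .
\end{align}
The middle coefficient is fixed by the requirement that the three sum to one. Appendix~\ref{A} shows that, in terms of proper distance, Eq.~\eqref{eq:alpha} is exactly unitarily equivalent to $-\eta^2\Delta+\eta^2V$ with
\begin{align}\label{eq:V}
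V=\left(\tfrac14-\re\alpha\right)\partial_r^2f-\left(\tfrac1{16}+(\im\alpha)^2\right)\frac{(\partial_rf)^2}{f}.
\end{align}
Such potentials are familiar from position-dependent masses \cite{roos}. The transformation commutes with $N$, so $\alpha$ enters only through $V$.

The temporal ordering can also be controlled without any expansion.

\medskip\noindent\textbf{Result 1.} \emph{Let $\Sigma$ be any open region, bounded or not, and let $N$ be smooth with $\inf N>0$. Let $V$ be bounded, with $1+\eta^2V\ge M^2$ for some $M>0$. Then}
\begin{align}\label{eq:bound}
\left\|N^{\ii\lambda}H_\gamma N^{-\ii\lambda}-H_\circ\right\|\le\delta_\gamma\equiv\frac{|\gamma|^2\eta^2}{2M}\sup_\Sigma\frac{|\nabla N|^2}{N}.
\end{align}
\emph{If $\delta_\gamma$ is finite, $H_\gamma$ is self-adjoint. If in addition $H_\circ$ has discrete spectrum, so does $H_\gamma$, and corresponding levels differ by at most $\delta_\gamma$.}
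\medskip

Thus the term linear in $\im\gamma$, which is of order $\hbar$, is removed by a position-dependent phase. We shall see in Sec.~\ref{sec:v} that the constant in Eq.~\eqref{eq:bound} cannot be lowered.

To compare with the field, we introduce
\begin{align}
W=V-\frac{\Delta N}{2N}.
\end{align}
The ratio $\Delta N/N$ is the Ricci curvature along the static observers. In vacuum it vanishes, and $W=V$.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Sigma$ be compact and connected, of any dimension and with a smooth wall, and let $N>0$ and $V$ be smooth. Fix an ordering \eqref{eq:H} and an energy $E_*$. As $\eta\to0$, uniformly in $j$:}
\begin{enumerate}
\item[(a)] \emph{Two orderings with the same $\kappa$ and $V$ have the same levels up to $O(\eta^3)$.}
\item[(b)] \emph{If $\kappa=1/2$ and $W=0$, then $E_j=\cE_j+O(\eta^3)$ for all $\cE_j\le E_*$.}
\item[(c)] \emph{If $V=\Delta N=0$, $N$ is not constant and $\kappa\neq1/2$, then $|E_1-\cE_1|\ge c_0\eta^2$ for some $c_0>0$.}
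\end{enumerate}

Parts (b) and (c) follow from one identity, proved in Appendix~\ref{B}. We join $K$ to $H$ by a family of operators labelled by $\sigma\in[0,1]$. Along this family a level $E$ with normalized eigenvector $\psi$ moves according to
\begin{align}\label{eq:master}
\frac{\dd E}{\dd\sigma}=\frac{\eta^2}{2E}\left[\av{N^2W}+\left(\tfrac12-\kappa\right)\Gamma\right]+O(\eta^3),\qquad
\Gamma=\av{|\nabla N|^2}-\|\nabla N\cdot\hat v\,\psi\|^2 .
\end{align}
Here $\av{\cdot}$ is the expectation in $\psi$, and $\hat v=-\ii\eta\nabla(1-\eta^2\Delta)^{-1/2}$ is the velocity in units of $c$.

Eq.~\eqref{eq:master} is our central result. In vacuum with $V=0$, the field strength, the velocity and the shape of the cavity enter only through $\Gamma$, and the ordering only through its prefactor. The choice
\begin{align}\label{eq:best}
H=\frac{1\mp\ii}{2}\,N\Omega_0+\frac{1\pm\ii}{2}\,\Omega_0N
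\end{align}
therefore reproduces the Klein--Gordon levels through order $\hbar^2$ in every such cavity. No average of orderings with $\mu_i\ge0$ and $|b_i|\le1/2$ can do this, since those have $\kappa\le1/4$.

For slow motion in a weak Newtonian potential $\Phi$, the leading term of Eq.~\eqref{eq:master} reduces to $(\frac12-\kappa)\hbar^2\av{|\nabla\Phi|^2}/2mc^4$. At $\kappa=0$ this is the 2PN shift of Zou \emph{et al.}, and its dependence on $\kappa=b^2$ agrees with their 2PN ordering potential \cite{zou}. Taken together, their two formulas already point to $b^2=1/2$ at that order. What is new here is that the same value works for the complete $\hbar^2$ term, with a controlled error. There is no conflict with their statement that the operators differ, because Result 2 concerns spectra.

\section{Thermodynamics of a Boltzmann Gas above a Mirror}\label{sec:iv}

We now specialize to radial motion. Let $s\in[0,s_1]$ be the proper distance above a mirror of proper acceleration $g$, with a second wall at $s_1$. We choose $\ell=c^2/g$ and measure time at the mirror. With primes denoting $\dd/\dd s$,
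\begin{align}
N(0)=N'(0)=1,\qquad \eta=\frac{\hbar g}{mc^3}.
\end{align}
We assume that $N$ and $V$ are smooth and that $N'>0$ throughout. A classical particle of energy $E<N(s_1)$ turns around at the point $s_E$ where $N=E$. The time average of a function $a(s)$ along its orbit is
\begin{align}\label{eq:avg}
[a]_E=\int_0^{s_E}\frac{a\,\dd s}{N\sqrt{E^2-N^2}}\Bigg/\int_0^{s_E}\frac{\dd s}{N\sqrt{E^2-N^2}} .
\end{align}

\noindent\textbf{Result 3.} \emph{Fix $1<E_*<N(s_1)$, and let $\cE_j$ be the Klein--Gordon levels of the two-dimensional metric. Uniformly for all $\cE_j\le E_*$,}
\begin{align}\label{eq:levels}
E_j=\cE_j+\eta^2\Lambda(\cE_j)+O(\eta^3),\qquad
\Lambda(E)=\frac{[N^2W]_E}{2E}+\left(\tfrac12-\kappa\right)\frac{[N^2N'^2]_E}{2E^3}.
\end{align}

Although only classical averages appear, no large quantum number is required. Eq.~\eqref{eq:levels} holds for the ground state with the same error as for relativistic levels.

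Let $T$ be the temperature at the mirror and $\beta=mc^2/\kB T$. By the Tolman--Ehrenfest relation \cite{tolman}, the local temperature elsewhere is $T/N$. The specific heat per particle, in units of $\kB$, is $c_V=\beta^2\operatorname{Var}(E)$, where the variance is taken with Boltzmann weights. Result 1 implies the explicit inequality
\begin{align}\label{eq:cvbound}
\sqrt{c_V[H_\gamma]}\le\ee^{\beta\delta_\gamma}\left(\sqrt{c_V[H_\circ]}+\beta\delta_\gamma\right),
\end{align}
and the same with the two Hamiltonians exchanged. It holds at every temperature and acceleration for which the partition function converges.

The actual effect is smaller, because a common shift of all levels leaves $c_V$ unchanged. What matters at low temperature is the slope of $\Lambda$ at $E=1$. Its ordering-dependent part is
\begin{align}\label{eq:Xi}
\Xi=\tfrac16V(0)+\tfrac13V'(0)+\left(\tfrac56-\tfrac23N''(0)\right)\kappa .
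\end{align}

\noindent\textbf{Result 4.} \emph{Let $\kB T$ lie between two fixed positive multiples of the Airy energy $(\hbar^2mg^2/2)^{1/3}$. Then any two orderings, labelled 1 and 2, satisfy}
\begin{align}\label{eq:cv}
c_V^{(2)}-c_V^{(1)}=-\eta^2\,(\Xi_2-\Xi_1)\,T\,\frac{\partial c_V^{(1)}}{\partial T}+O(\eta^{7/3}).
\end{align}

To leading order, a change of ordering thus stretches the curve $c_V(T)$ along the temperature axis and leaves its shape intact. Results 3 and 4 are proved in Appendix~\ref{C}.

\section{Analysis of Specific Heat in Rindler and Schwarzschild Spacetimes}\label{sec:v}

In the Rindler frame $N=1+s$ and $V=W=0$. The integrals in Eq.~\eqref{eq:avg} are elementary, and
\begin{align}\label{eq:rindler}
E_j=\cE_j+\frac{\eta^2}{2}\left(\tfrac12-|\gamma|^2\right)\frac{\sqrt{\cE_j^2-1}}{\cE_j^2\,\operatorname{arccosh}\cE_j}+O(\eta^3).
\end{align}
The last fraction equals $1-\frac53(\cE_j-1)+O((\cE_j-1)^2)$. The ground state of $H_\gamma$ therefore lies below that of $H_\circ$ by $\frac12|\gamma|^2\eta^2(1+o(1))$, which saturates Eq.~\eqref{eq:bound}. Relative to the symmetric ordering $\gamma=1/2$, the specific heat changes by
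\begin{align}\label{eq:cvrindler}
-\frac56(\im\gamma)^2\left(\frac{\hbar g}{mc^3}\right)^2T\,\frac{\partial c_V}{\partial T}+O(\eta^{7/3}).
\end{align}

This differs from the conclusion of Ref.~\cite{sajnok}. In the second-order shift given there, the part that depends on $\im\gamma$ is
\begin{align}
-(\im\gamma)^2\,\frac{\hbar^2g^2}{2mc^4}\sum_{k\ne j}(a_k-a_j)\,|\langle k|\hat\xi|j\rangle|^2 ,
\end{align}
where $a_j$ are the eigenvalues of $-\partial_\xi^2+\xi$ on the half-line. The Thomas--Reiche--Kuhn rule makes the sum equal to one for every $j$, so this shift cannot affect $c_V$. The dependence found there stems from replacing the matrix elements by finite differences. These remarks refer to the arXiv text. Ref.~\cite{zou} credits Sajnok and Dębski with separating a common shift from gap-changing terms, and we claim no priority for that observation.

Consider the electron example of Ref.~\cite{sajnok}, with $g=2\times10^{21}\,\text{m/s}^2$ and $T=7\times10^3\,\text{K}$. Here $\eta\approx8.6\times10^{-9}$ and $\beta\delta_\gamma\approx3\times10^{-11}|\gamma|^2$. Eq.~\eqref{eq:cvbound}, which contains no unspecified constant, limits the change of $c_V$ to the order of $10^{-10}|\gamma|^2$. The coefficient of $T\partial_Tc_V$ in the leading term \eqref{eq:cvrindler} is about $-6\times10^{-17}(\im\gamma)^2$.

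Finally, take the Schwarzschild metric, $f=1-r_s/r$, with the mirror at any radius $r_0>r_s$. Put $z=r_0/r_s-1$. Then $N=\sqrt{f/f(r_0)}$ and $N'=r_0^2/r^2$, and at the mirror
\begin{align}
(\ln r)'=2z,\qquad N''=-4z,\qquad \partial_r^2f=-8z,\qquad (\partial_rf)^2/f=4 .
\end{align}
The part of Eq.~\eqref{eq:V} that depends on $\alpha$ gives
\begin{align}
V(0)=8z\re\alpha-4(\im\alpha)^2,\qquad V'(0)=-48z^2\re\alpha+(32z+8)(\im\alpha)^2 .
\end{align}
Up to a term independent of the ordering, we obtain
\begin{align}\label{eq:schw}
\Xi=\left(\tfrac43z-16z^2\right)\re\alpha+\left(2+\tfrac{32}3z\right)(\im\alpha)^2+\left(\tfrac56+\tfrac83z\right)|\gamma|^2 .
\end{align}
The three polynomials in $z$ are linearly independent. The values of $\Xi$ at three distinct radii therefore determine $\re\alpha$, $|\im\alpha|$ and $|\im\gamma|$. No spectral measurement can determine more. The sign of $\im\alpha$ is absent from Eq.~\eqref{eq:V}, and complex conjugation then maps $H_\gamma$ to $H_{\gamma^*}$.

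\section{Conclusions}\label{sec:vi}

Can the ordering be measured by calorimetry? In principle it can, and Eq.~\eqref{eq:schw} shows which parameters are accessible. In practice the signal is of order $(\hbar g/mc^3)^2$. For ordering parameters of order one, this is out of reach even at the accelerations proposed in Ref.~\cite{sajnok}.

The complex parameter $\gamma$ nevertheless has a definite role. Among orderings of the form $H_\gamma$, only $\gamma=(1\pm\ii)/2$ makes canonical quantization agree with the Klein--Gordon field at order $\hbar^2$. It does so in every static vacuum cavity, for strong fields and relativistic motion alike.

Our results concern spinless particles and Dirichlet walls. Results 2--4 are asymptotic at fixed geometry and ordering, and we have not computed the constants in their remainders. We do not know whether further conditions on the ordering extend the agreement beyond order $\hbar^2$.

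\appendix

\section{Removal of the Ordering Phases}\label{A}

\emph{Spatial ordering.} Let $p=-\ii\eta\partial_r$ and $f_r=\partial_rf$. We have $p^2f=pfp-\ii\eta pf_r$ and $fp^2=pfp+\ii\eta f_rp$. Hence Eq.~\eqref{eq:alpha} equals
\begin{align}
pfp-\eta^2\re\alpha\,f_{rr}+\eta\im\alpha\,\{p,f_r\}
=f^{-\ii\im\alpha}\left[pfp-\eta^2\re\alpha\,f_{rr}-\eta^2(\im\alpha)^2\frac{f_r^2}{f}\right]f^{\ii\im\alpha}.
\end{align}
The unitary substitution $\dd s=\dd r/\sqrt f$, $\psi\mapsto f^{1/4}\psi$ turns $pfp$ into $-\eta^2\partial_s^2+\eta^2(f_{rr}/4-f_r^2/16f)$. Both steps preserve the Dirichlet condition, and Eq.~\eqref{eq:V} follows.

\emph{Temporal ordering.} The argument is modelled on the relativistic localization formula \cite{liebyau,sss,lenzmann}. In flat space, Eq.~\eqref{eq:moment} below is known from that work up to the constant. Let $A_V=\Omega_V^2$ and $G_t=(A_V+t)^{-1}$. The kernel of $G_t$ is nonnegative \cite{davies}, and
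\begin{align}
\Omega_V=\frac1\pi\int_0^\infty(1-tG_t)\frac{\dd t}{\sqrt t},\qquad
J(x,x')\equiv\frac1\pi\int_0^\infty\sqrt t\,G_t(x,x')\,\dd t\ge0 .
\end{align}
Insert this representation in the form of $\tilde H-H_\circ$, where $\tilde H=N^{\ii\lambda}HN^{-\ii\lambda}$. The multiples of the identity cancel because $\sum\mu_i=1$. What remains has the kernel
\begin{align}\label{eq:kernel}
-J(x,x')\sqrt{N(x)N(x')}\,[F(u)-1],\qquad F(u)=\sum_i\mu_i\ee^{(b_i-\ii\lambda)u},\qquad u=\ln\frac{N(x')}{N(x)} .
\end{align}
By Eq.~\eqref{eq:kappa}, $F(u)=1+\kappa u^2/2+O(u^3)$.

For $H_\gamma$ one finds $F'(u)=2|\gamma|^2\ee^{-\ii\lambda u}\sinh(u/2)$, so $|F-1|\le4|\gamma|^2(\cosh(u/2)-1)$. The modulus of the kernel is then at most
\begin{align}\label{eq:dom}
2|\gamma|^2J(x,x')\left(\sqrt{N(x)}-\sqrt{N(x')}\right)^2 .
\end{align}

Let $q$ be smooth and real with $|\nabla q|\le1$. The mean of the two forms $\ee^{\mp\ii\vartheta q}A_V\ee^{\pm\ii\vartheta q}$ is $A_V+\vartheta^2\eta^2|\nabla q|^2\le A_V+\vartheta^2\eta^2$. The inverse is operator convex and decreasing, so for every function $\xi\ge0$,
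\begin{align}
\iint G_t(x,x')\left[1-\cos\vartheta(q(x)-q(x'))\right]\xi(x)\xi(x')
\le\langle\xi,(G_t-G_{t+\vartheta^2\eta^2})\xi\rangle\le\frac{\vartheta^2\eta^2\|\xi\|^2}{(M^2+t)^2}.
\end{align}
Divide by $\vartheta^2/2$, let $\vartheta\to0$ using Fatou's lemma, and integrate against $\sqrt t\,\dd t/\pi$. This gives
\begin{align}\label{eq:moment}
\iint J(x,x')\,(q(x)-q(x'))^2\,\xi(x)\xi(x')\le\frac{\eta^2}{M}\|\xi\|^2 .
\end{align}
Taking $q$ proportional to $\sqrt N$ and using Eq.~\eqref{eq:dom} proves Eq.~\eqref{eq:bound}.

The form $\|\Omega_V^{1/2}N^{1/2}\psi\|^2$ of $H_\circ$ is closed on its natural domain, with the smooth compactly supported functions as a core. A bounded perturbation preserves this property. The statement about levels is the min--max principle.

\emph{Specific heat.} If corresponding levels differ by at most $\delta$, the normalized Boltzmann weights $p_j,p_j'$ satisfy $p_j'\le\ee^{2\beta\delta}p_j$. With $\bar E=\sum p_jE_j$,
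\begin{align}
\operatorname{Var}'(E')\le\sum_jp_j'(E_j'-\bar E)^2\le\ee^{2\beta\delta}\left(\sqrt{\operatorname{Var}(E)}+\delta\right)^2,
\end{align}
which is Eq.~\eqref{eq:cvbound}.

\section{Comparison with the Klein--Gordon Spectrum}\label{B}

The difference between $K^2$ and $H_\circ^2$ involves $[\Omega,[\Omega,N]]$ \cite{zou}, whereas the ordering involves $[[\Omega,N],N]$. We show that in an eigenstate one can be traded for the other. A similar exchange of double commutators underlies the Takahashi--Imada approximation \cite{takahashi}. The main difficulty is that the first double commutator is only $O(\eta)$ at the wall.

In this Appendix $\Omega$, $G_t$, $J$ and $H_\circ$ refer to $V=0$, and $O(\eta^k)$ refers to the $L^2$ norm or the operator norm. We put
\begin{gather}
n=1/N,\quad A=1-\eta^2\Delta,\quad S=\Omega^{-1},\quad G=A^{-1},\quad P=H_\circ^{-1}=n^{1/2}Sn^{1/2},\nonumber\\
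L=[A,N]=-\eta^2(2\nabla N\cdot\nabla+\Delta N),\quad X=[\Omega,N].
\end{gather}
Both $L$ and $X$ are antisymmetric on $H^1_0(\Sigma)$, the domain of $\Omega$. We use
\begin{align}\label{eq:ints}
S=\frac1\pi\int_0^\infty G_t\frac{\dd t}{\sqrt t}=\frac2\pi\int_0^\infty\sqrt t\,G_t^2\,\dd t,\qquad
X=\frac1\pi\int_0^\infty\sqrt t\,G_tLG_t\,\dd t .
\end{align}
Since $LS=O(\eta)$, we have $XS=O(\eta)$. Likewise $[\Omega,q]S=O(\eta)$ for any smooth $q$.

\subsection{Weighted estimates and normal forms}

We use the Combes--Thomas method \cite{combes}. Let $\omega$ be real and Lipschitz with $\eta|\nabla\omega|\le\frac12\sqrt{1+t}$, and let $\phi=\ee^{\omega}G_t\ee^{-\omega}\xi$. Integration by parts gives
\begin{align}\label{eq:ct}
\re\langle\phi,\xi\rangle=\|\eta\nabla\phi\|^2+\int(1+t-\eta^2|\nabla\omega|^2)|\phi|^2\ge\|\eta\nabla\phi\|^2+\tfrac34(1+t)\|\phi\|^2 .
\end{align}
So $\ee^\omega G_t\ee^{-\omega}$ has nonnegative real part and norm $O((1+t)^{-1})$, and $\ee^\omega\eta\nabla G_t\ee^{-\omega}=O((1+t)^{-1/2})$.

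Choose $\omega$ to be a small multiple of $\pm\sqrt{1+t}\,q/\eta$. Since $G_t(x,x')\ge0$, the kernel $G_t(x,x')|q(x)-q(x')|^k$ has norm $O(\eta^k(1+t)^{-1-k/2})$. Consequently $[S,q]=O(\eta)$, and $J(x,x')|q(x)-q(x')|^k$ has norm $O(\eta^k)$ for $k\ge2$.

Define $R=\frac12n^{1/2}[X,N]n^{1/2}$. Its kernel is $-2J\sqrt{N(x)N(x')}\sinh^2(u/2)$, so $R=O(\eta^2)$. At $V=0$, Eq.~\eqref{eq:kernel} equals $\kappa R+O(\eta^3)$. Moreover,
\begin{align}
\Omega_V-\Omega=\frac{\eta^2}\pi\int_0^\infty\sqrt t\,G_tVG_t\,\dd t+O(\eta^4)=\tfrac12\eta^2VS+O(\eta^3).
\end{align}
Therefore
\begin{align}\label{eq:normal}
\tilde H=H_\circ+B,\qquad B=\kappa R+\tfrac12\eta^2NVS+O(\eta^3),
\end{align}
which proves Result 2(a).

For the field, Eq.~\eqref{eq:K} can be written as $\re\langle\Omega\chi,\Omega N\chi\rangle+\frac12\eta^2\int\Delta N|\chi|^2$. Substituting $\chi=Sn^{1/2}\xi$ gives the form identity
\begin{align}
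PK^2P=1+Y+Y_1,\qquad Y=\tfrac12n^{1/2}[X,S]n^{1/2}=O(\eta),\qquad Y_1=\tfrac12\eta^2P(N\Delta N)P .
\end{align}
Since $P$ maps $L^2$ onto $H_0^1$, we may invert and expand:
\begin{align}
K^{-2}&=P^2-PYP-PY_1P+PY^2P+O(\eta^3),\label{eq:Kinv}\\
\tilde H^{-2}&=P^2-P^2BP-PBP^2+O(\eta^4).\label{eq:Hinv}
\end{align}

\subsection{Estimates at the wall}

Let $d$ be the distance to the wall, and put
\begin{align}
y=d/\eta,\qquad w=\ee^{-y/4},\qquad \rho=1+\eta^{-1/2}w .
\end{align}
Then $1\le\rho\le2\eta^{-1/2}$ and $\eta|\nabla\ln\rho|\le1/4$. We call an operator $D$ \emph{regular} if $D$ and $\rho^{\pm1}D\rho^{\mp1}$ are $O(1)$, and \emph{small} if $\rho^{-1}D\rho^{-1}=O(\eta^2)$. The product of a small and a regular operator, in either order, is small.

By Eqs.~\eqref{eq:ints} and \eqref{eq:ct}, the operators $(1+t)G_t$, $AG_t$, $S$, $P$, $\eta\nabla G$, $LG/\eta$ and $XG/\eta$ are regular, uniformly in $t$. So is $(P+1/E)^{-1}$ for bounded $E>0$, because $\rho^{\pm1}P\rho^{\mp1}$ has nonnegative real part.

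We need the multiplier identity of Rellich and Morawetz \cite{rellich,morawetz}, applied near a wall as in Ref.~\cite{hassell}. Let $Z$ be a smooth real vector field, $L_Z=2Z\cdot\nabla+\dv Z$, and $\nu$ the outward normal. For $\phi\in H^2\cap H^1_0$, integration by parts gives
\begin{align}\label{eq:rellich}
\re\langle-\Delta\phi,L_Z\phi\rangle=2\re\int\nabla_iZ_j\,\nabla^i\bar\phi\,\nabla^j\phi-\frac12\int(\Delta\dv Z)|\phi|^2-\int_{\partial\Sigma}Z\cdot\nu\,|\partial_\nu\phi|^2 .
\end{align}
Below, $\Theta(d)\ge0$ is a fixed cutoff, equal to one near the wall and supported where $d$ is smooth.

\medskip\noindent\textbf{Lemma 1.} \emph{The operators $XG-\frac12LSG$ and $[X,S]G$ are small.}

\emph{Proof.} Let $\phi=G\xi$ and take $Z=\Theta w^2\nabla d$, so that $|\nabla^kZ|=O(\eta^{-k})w^2$. Eq.~\eqref{eq:rellich}, followed by Eq.~\eqref{eq:ct} with $\ee^\omega=w$, yields
\begin{align}
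\eta^3\int_{\partial\Sigma}|\partial_\nu\phi|^2
=O\left(\|w\eta^2\Delta\phi\|^2+\|w\eta\nabla\phi\|^2+\|w\phi\|^2\right)=O\left(\|w\xi\|^2\right)=O(\eta)\|\rho\xi\|^2 .
\end{align}
Next take $Z=\nabla N$. Then
\begin{align}
\langle\xi,[L,G]\xi\rangle=2\re\langle A\phi,L\phi\rangle=-2\eta^4\re\langle-\Delta\phi,L_Z\phi\rangle=O(\eta^2)\|\rho\xi\|^2 .
\end{align}
As $[L,G]$ is self-adjoint, it is small. Now $[L,G_t]=(AG_t)[L,G](AG_t)$, so Eq.~\eqref{eq:ints} gives
\begin{align}
XG-\tfrac12LSG=-\frac1\pi\int_0^\infty\sqrt t\,(AG_t)[L,G]G_t^2\,\dd t,\qquad
[L,S]G=\frac1\pi\int_0^\infty(AG_t)[L,G]G_t\frac{\dd t}{\sqrt t}.
\end{align}
Both integrals converge and are small. Finally, $[X,S]G=[XG,S]$ differs from $\frac12[L,S]GS$ by a small operator. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{If $\|\psi\|=1$ and $S\psi=(N/E)\psi+O(\eta)$, with $E$ in a compact subset of $(0,\infty)$, then $\|\rho\psi\|=O(1)$.}

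\emph{Proof.} The function $\phi=G\psi=(N/E)^2\psi+O(\eta)$ satisfies $-\eta^2\Delta\phi=Q\phi+O(\eta)$, where $Q=E^2n^2-1$. Take $Z=\Theta\,y(1+y)^{-1}\nabla d$, which vanishes at the wall. We have $L_Z\phi=O(1/\eta)$ and $\re\langle Q\phi,L_Z\phi\rangle=-\int(Z\cdot\nabla Q)|\phi|^2=O(1)$. The left side of Eq.~\eqref{eq:rellich} is thus $O(\eta^{-2})$. On the right side,
\begin{align}
\nabla Z=\frac{\Theta\,\nabla d\otimes\nabla d}{\eta(1+y)^2}+O(1),\qquad \Delta\dv Z=\frac{6\Theta}{\eta^3(1+y)^4}+O(\eta^{-2}).
\end{align}
Multiplying the identity by $\eta^3$, we find
\begin{align}
\int\Theta\left[\frac{2|\partial_y\phi|^2}{(1+y)^2}-\frac{3|\phi|^2}{(1+y)^4}\right]=O(\eta).
\end{align}
Expanding $\int\Theta(1+y)^{-2}|\partial_y\phi-\frac32\phi/(1+y)|^2\ge0$ and integrating by parts gives the Hardy inequality
\begin{align}
\int\frac{\Theta|\partial_y\phi|^2}{(1+y)^2}\ge\frac94\int\frac{\Theta|\phi|^2}{(1+y)^4}-O(\eta).
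\end{align}
Hence $\int\Theta(1+y)^{-4}|\phi|^2=O(\eta)$. It follows that $\|w\phi\|^2$, and with it $\|w\psi\|^2$, is $O(\eta)$. $\square$

\subsection{Motion of a level}

Consider the positive compact operators $\mathcal T_\sigma=(1-\sigma)K^{-2}+\sigma\tilde H^{-2}$. Write the $j$th largest eigenvalue as $E(\sigma)^{-2}$, so that $E(0)=\cE_j$ and $E(1)=E_j$. Since $\mathcal T_\sigma=K^{-2}+O(\eta)$, we have $E=\cE_j+O(\eta)$ for $\cE_j\le E_*$. By analytic perturbation theory \cite{kato}, $E(\sigma)$ is continuous and piecewise analytic, and
\begin{align}\label{eq:hf}
\frac{\dd E^{-2}}{\dd\sigma}=\av{\tilde H^{-2}-K^{-2}}
\end{align}
in a normalized eigenvector $\psi$ of $\mathcal T_\sigma$. No spectral gap is needed.

From $\mathcal T_\sigma=P^2+O(\eta)$ and $P\ge0$ we get
\begin{align}\label{eq:quasi}
P\psi=\psi/E+O(\eta),\qquad S\psi=(N/E)\psi+O(\eta).
\end{align}
Lemma 2 then gives $\|\rho\psi\|=O(1)$.

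Put $\varphi=n^{1/2}P\psi$ and $\xi=En^{5/2}\psi$. Both $\Omega\varphi$ and $\Omega G\xi$ equal $n^{3/2}\psi+O(\eta)$, so $\Omega(\varphi-G\xi)=O(\eta)$. With $XS=O(\eta)$ and Lemma 1, this implies
\begin{align}\label{eq:Ypsi}
X\varphi=XG\xi+O(\eta^2),\qquad \|\rho^{-1}YP\psi\|=O(\eta^2).
\end{align}
In particular $\av{PY^2P}=\|YP\psi\|^2=O(\eta^3)$.

The eigenvalue equation reads $(P^2-E^{-2})\psi=(1-\sigma)PYP\psi+O(\eta^2)$. Applying the regular operator $(P+1/E)^{-1}$, we see that $r=(P-1/E)\psi$ obeys $\|\rho^{-1}r\|=O(\eta^2)$. Hence
\begin{align}
S\varphi=N\varphi/E+r_1,\qquad r_1=N^{1/2}Pr,\qquad \|\rho^{-1}r_1\|=O(\eta^2),\qquad \|r_1\|=O(\eta^{3/2}).
\end{align}
We can now exchange the double commutators:
\begin{align}\label{eq:trade}
\av{PYP}=\re\langle\varphi,XS\varphi\rangle=\frac1{2E}\langle\varphi,[X,N]\varphi\rangle-\re\langle X\varphi,r_1\rangle=\frac{\av R}{E^3}+O(\eta^3).
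\end{align}
The last step uses Eq.~\eqref{eq:Ypsi} and $|\langle XG\xi,r_1\rangle|\le\|\rho XG\xi\|\,\|\rho^{-1}r_1\|=O(\eta^3)$.

Insert Eqs.~\eqref{eq:Kinv}, \eqref{eq:Hinv} and \eqref{eq:trade} in Eq.~\eqref{eq:hf}, and use Eq.~\eqref{eq:quasi} in the terms that are already $O(\eta^2)$. The result is
\begin{align}\label{eq:pre}
\frac{\dd E}{\dd\sigma}=\av B-\tfrac12\av R-\frac{\eta^2}{4E}\av{N\Delta N}+O(\eta^3)
=\left(\kappa-\tfrac12\right)\av R+\frac{\eta^2}{2E}\av{N^2W}+O(\eta^3).
\end{align}
Integration over $\sigma$ proves Result 2(b).

\subsection{Evaluation of the ordering term}

Expanding $[[A,N],N]=-2\eta^2|\nabla N|^2$ with $A=\Omega^2$ gives, for $\phi\in H_0^1$,
\begin{align}
\re\langle\Omega\phi,[X,N]\phi\rangle=\|X\phi\|^2-\eta^2\int|\nabla N|^2|\phi|^2 .
\end{align}
Take $\phi=G(E^2n^2\psi)$, for which $\phi=\psi+O(\eta)$ and $\Omega\phi=En\psi+O(\eta)$. The left side is then $2E\av R+O(\eta^3)$, because commuting $R$ with a smooth function costs $O(\eta^3)$.

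By Lemma 1, $X\phi=\frac12LS\phi+r_2$ with $\|\rho^{-1}r_2\|=O(\eta^2)$, while $\|\rho LS\phi\|=O(\eta)$. Therefore
\begin{align}
\|X\phi\|^2=\tfrac14\|LS\phi\|^2+O(\eta^3)=\eta^2\|\nabla N\cdot\hat v\psi\|^2+O(\eta^3).
\end{align}
Thus $\av R=-\eta^2\Gamma/2E+O(\eta^3)$, and Eq.~\eqref{eq:pre} becomes Eq.~\eqref{eq:master}.

For smooth real $a$, integration by parts and Eq.~\eqref{eq:quasi} give
\begin{align}\label{eq:v2}
\int a|\hat v\psi|^2=\re\langle\Omega aS\psi,\psi\rangle-\int a|S\psi|^2+O(\eta)=\av{a(1-N^2/E^2)}+O(\eta).
\end{align}
Taking $a=|\nabla N|^2$ and using the Cauchy--Schwarz inequality,
\begin{align}\label{eq:Gamma}
\Gamma\ge E^{-2}\av{N^2|\nabla N|^2}-O(\eta).
\end{align}
In one dimension this is an equality up to $O(\eta)$.

It remains to prove Result 2(c). Trial functions in Eq.~\eqref{eq:K} show that $\cE_1\to\min N$ as $\eta\to0$. Eq.~\eqref{eq:v2} with $a=1$ gives $\av{N^2}\le E^2+O(\eta)$, so $|\psi|^2$ concentrates on the set where $N$ is minimal. A nonconstant harmonic function attains its minimum only on the wall, and by Hopf's lemma its gradient is nonzero there \cite{gt}. Hence $\Gamma$ is bounded below by a positive constant, uniformly in $\sigma$. Integrating Eq.~\eqref{eq:master} gives the claim.

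\section{Radial Levels and Specific Heat}\label{C}

\emph{Position of the levels.} Eq.~\eqref{eq:K} gives $K^2=N(A+\eta^2U)N$ with $U=(\sqrt N)''/\sqrt N$. Below, $c_0$ denotes various positive constants. Since $n^2\le1-c_0s$, the min--max principle bounds $\cE_j^2-1+O(\eta^2)$ from below by the $j$th eigenvalue of $-\eta^2\partial_s^2+c_0s$ on the half-line. That eigenvalue is proportional to $\eta^{2/3}a_j$, where $a_j\ge c_0j^{2/3}$. A trial function of width $\eta^{2/3}$ gives an upper bound for $j=1$. Thus
\begin{align}\label{eq:airy}
\cE_j^2-1\ge c_0(\eta j)^{2/3},\qquad \cE_1-1=O(\eta^{2/3}).
\end{align}
In particular $E(\sigma)>1$ for small $\eta$.

\emph{Proof of Result 3.} We show that $\av a=[a]_E+O(\eta)$ for the eigenvectors of Appendix~\ref{B}. We have $K^{-2}=nGn+O(\eta^2)$ and $\mathcal T_\sigma=K^{-2}+\sigma PYP+O(\eta^2)$. By Eq.~\eqref{eq:Ypsi}, the function $\phi=E^2Gn\psi$ therefore satisfies $\|\rho^{-1}(\phi-N\psi)\|=O(\eta^2)$. Consequently
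\begin{align}
\eta^2\phi''+Q\phi=r_3,\qquad Q=E^2n^2-1,\qquad \|\rho^{-1}r_3\|=O(\eta^2),\qquad \|\rho\,\eta\phi'\|=O(1).
\end{align}
Multiplying by $a\bar\phi$ and integrating gives
\begin{align}\label{eq:vir1}
\int a|\eta\phi'|^2=\int aQ|\phi|^2+O(\eta).
\end{align}
With $a\ge0$ supported where $Q<0$, this shows that $\phi$ has mass $O(\eta)$ in a fixed neighbourhood of $s_1$.

Next integrate the derivative of $k(|\eta\phi'|^2+Q|\phi|^2)$, where $k$ is smooth and real with $k(s_1)=0$. The source contributes $O(\|\rho^{-1}r_3\|\,\|\rho\phi'\|)=O(\eta)$. Using Eq.~\eqref{eq:vir1},
\begin{align}\label{eq:vir2}
-k(0)|\eta\phi'(0)|^2=\int(2k'Q+kQ')|\phi|^2+O(\eta).
\end{align}
Write $Q=(s_E-s)Q_1$, where $Q_1$ is smooth and positive. The equation $2k'Q+kQ'=-a$ has the solution
\begin{align}
k(s)=\frac1{2\sqrt{Q_1(s)}}\int_0^1\frac{a(s_\tau)\,\dd\tau}{\sqrt{\tau Q_1(s_\tau)}},\qquad s_\tau=s_E+\tau(s-s_E).
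\end{align}
It is smooth across the turning point, with bounds that are uniform as $E\to1$. Cutting it off near $s_1$ costs $O(\eta)$ in Eq.~\eqref{eq:vir2}. Hence
\begin{align}
\int a|\phi|^2=\frac{|\eta\phi'(0)|^2}{2\sqrt{Q(0)}}\int_0^{s_E}\frac{a\,\dd s}{\sqrt Q}+O(\eta).
\end{align}
Apply this to $an^2$ and to $n^2$, and use $n\phi=\psi+O(\eta)$. The ratio gives $\av a=[a]_E+O(\eta)$.

The substitution $N=1+(E-1)\tau$ in Eq.~\eqref{eq:avg} shows that $[a]_E$ is smooth up to $E=1$, with
\begin{align}\label{eq:slope}
[a]_E=a(0)+\tfrac23a'(0)(E-1)+O((E-1)^2).
\end{align}
Eq.~\eqref{eq:master}, with equality in Eq.~\eqref{eq:Gamma}, now reads $\dd E/\dd\sigma=\eta^2\Lambda(E)+O(\eta^3)$. Since $E=\cE_j+O(\eta)$, integration gives Eq.~\eqref{eq:levels}.

\emph{Proof of Result 4.} Eq.~\eqref{eq:slope} gives $\Lambda'(1)=\frac16W+\frac13W'+(\kappa-\frac12)(\frac56-\frac23N'')$ at $s=0$, which is $\Xi$ plus a term independent of the ordering. Let $E_j$ and $E_j+\delta_j$ be the levels of the two orderings. Then, for all $j$,
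\begin{align}\label{eq:deltaj}
\delta_j=\text{const}+\eta^2(\Xi_2-\Xi_1)(E_j-1)+O\left(\eta^3+\eta^2(E_j-1)^2\right),
\end{align}
with a constant of order $\eta^2$. Below $E_*$ this is Result 3. Above $E_*$ it holds because $\delta_j=O(\eta^2)$ by Eq.~\eqref{eq:normal}.

We also have $E_j-1\ge c_0(\eta j)^{2/3}$ for all $j$. Below $E_*$ this follows from Eq.~\eqref{eq:airy}. Above $E_*$ it follows from $E_j-1\ge c_0$ and $E_j\ge c_0\eta j$, the latter by min--max comparison of $H_\circ$ with $\Omega$.

In the stated temperature range $\beta$ is of order $\eta^{-2/3}$. Put $\epsilon_j=\beta(E_j-E_1)$ and $\zeta_j=\beta(\delta_j-\delta_1)$. The preceding estimates give
\begin{align}
\epsilon_j\ge c_0j^{2/3}-O(1),\qquad
\zeta_j=O\left(\eta^2(1+\epsilon_j)\right),\qquad
\zeta_j=\eta^2(\Xi_2-\Xi_1)\epsilon_j+O\left(\eta^{7/3}(1+\epsilon_j)^2\right).
\end{align}
For $\tau\in[0,1]$, let $c(\tau)$ be the variance of $\epsilon+\tau\zeta$ under weights proportional to $\ee^{-\epsilon_j-\tau\zeta_j}$. Its endpoint values are $c_V^{(1)}$ and $c_V^{(2)}$. All moments of $\epsilon$ under these weights are $O(1)$, so $c''(\tau)=O(\eta^4)$. With $\bar\epsilon$ the mean of $\epsilon$,
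\begin{align}
c'(0)=2\operatorname{Cov}(\epsilon,\zeta)-\operatorname{Cov}\left((\epsilon-\bar\epsilon)^2,\zeta\right).
\end{align}
This expression is linear in $\zeta$, and for $\zeta=\epsilon$ it equals $\beta\partial_\beta c_V^{(1)}=-T\partial_Tc_V^{(1)}$. The remainder in $\zeta$ contributes $O(\eta^{7/3})$, which proves Eq.~\eqref{eq:cv}.

\end{document}
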